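\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\begin{document}

\title{An absolutely normal and continued fraction normal number\\ in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an absolutely normal and continued fraction normal number whose first $n$
continued fraction digits are obtained with $O(n)$ mathematical operations.
This order is optimal. The previous bound, due to Becher and Yuhjtman, was $O(n^4)$ operations
on integers of unrestricted size. Our operations involve integers of $O(\log^2 n)$ bits,
or of $O(\log n)$ bits if one uses the recent multiplication algorithm that runs below $n\log n$.
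The same bounds hold for the digits of the number in any fixed integer base.
The continued fraction is explicit except at the positions that are powers of $2$,
where the digit is selected from a very short list.
\end{abstract}

\bigskip

Each irrational $x$ between $0$ and $1$ can be written in a unique way as
\[
x=[a_1,a_2,\ldots]=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}
\]
with positive integers $a_i$, its continued fraction digits.
For a finite block $c$ of positive integers, let $I_c$ be the set of numbers whose expansion begins with~$c$.
We call $x$ continued fraction normal when each block $c$ has limiting frequency $\mu(I_c)$ in
$a_1,a_2,\ldots$, where $\mu$ is the Gauss measure, with density $1/((1+x)\log 2)$.

A real number is simply normal to an integer base $b\geq 2$ when each of $0,\dotsc,b-1$ has limiting
frequency $1/b$ in the base-$b$ expansion of its fractional part. It is absolutely normal when this holds
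for all $b\geq 2$. This is equivalent to the usual definition in terms of blocks of digits,
see~\cite[Theorem~4.2]{Bugeaud}. Almost every number has both kinds of normality, and we ask how fast
one such number can be computed.

By a mathematical operation we mean an addition, subtraction, multiplication, division with remainder
or comparison of integers, or an access to an entry of an array.
We call $\theta\in(0,1]$ \emph{admissible} if a multitape Turing machine can multiply $n$-bit integers in
$O(n(\log n)^\theta)$ steps. Harvey and van der Hoeven~\cite{HH} proved that $1$ is admissible,
and Theorem~1 of the preprint~\cite{OpenAI} states that $1-2^{-182}$ is admissible.

\begin{Theorem}\label{thm}
There is an absolutely normal and continued fraction normal number $x$
whose first $n$ continued fraction digits can be computed deterministically
\begin{enumerate}
\item with $O(n)$ mathematical operations on integers of $O(\log^2 n)$ bits;
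\item in $O(n(\log n)^\theta\log\log n)$ steps of a multitape Turing machine, for each admissible $\theta$;
\item with $O(n)$ mathematical operations on integers of $O(\log n)$ bits,
that is, in linear time on a word RAM.
\end{enumerate}
\end{Theorem}

Item~3 is deduced from item~2 with an admissible $\theta<1$. This is our only use of~\cite{OpenAI}.
The number $x$ has further properties.

\begin{Theorem}\label{thm:field}
The number $x$ constructed for Theorem~\ref{thm} is transcendental, and every irrational $y$ in the field $\Q(x)$
is absolutely normal. For each fixed such $y$ and each fixed base~$b$, the first $n$ digits of $y$ in base $b$
can be computed within the three bounds of Theorem~\ref{thm}.
\end{Theorem}

{\bf On earlier constructions.}
Queff\'elec~\cite{Queffelec} and Bugeaud~\cite[Problem~10.49]{Bugeaud} asked for a number with both kinds of normality.
Scheerer~\cite{Scheerer} computed one with doubly exponentially many operations.
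Becher and Yuhjtman~\cite{BY} lowered this to $O(n^4)$, counting each operation on integers of any size as one,
and we know of no later improvement. Becher and Madritsch~\cite{BM} adapted their method so that $1/x$ is also
absolutely normal. For absolute normality alone, Becher, Heiber and Slaman~\cite{BHS} achieved time just above quadratic,
and Lutz and Mayordomo~\cite{LM} achieved $n(\log n)^{O(1)}$ on a random access machine.
Theorem~\ref{thm:field} with $y=x$ improves this last bound as well, and with $y=1/x$ it solves the problem
of~\cite{BM} in linear time. Computable numbers whose images under all non-constant integer polynomials
are absolutely normal were given by Manai~\cite{Manai}.

The order $n$ in items~1 and~3 is the least possible for an algorithm that prints the digits one at a time.
On Turing machines, item~2 and~\cite{OpenAI} give $o(n\log n)$ steps, and we do not know whether $O(n)$ can be reached.
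Our bounds are asymptotic: the constants are very large, and the convergence to normality that the proof guarantees is very slow.
\medskip

{\bf About the proof.}
We fix in advance all the continued fraction digits except those at the positions~$2^s$.
Between two such positions we repeat a short block with good frequencies.
This gives continued fraction normality, and it lets us obtain convergents by repeated squaring.
The single digit $A$ at position $2^s$ has to take care of the next stretch of digits in the integer bases,
whose length is of order $2^s$. It has only $o(2^s)$ bits, so the first $n$ digits of $x$ occupy $O(n)$ bits in all.

As a function of $A$, the number has the form $p/q-1/(q^2(A+\beta))$.
The $d$-th derivative of this function has size about $q^{-2}A^{-d-1}$, so differences of high order in $A$ reach
far into the base-$b$ expansion. We let $A$ run through a generalised arithmetic progression.
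Its increments are chosen so that, for each base $b$ and each position $j$ under consideration,
some mixed difference multiplied by $b^j$ is close to a reduced fraction with a small prime denominator.
It follows that most members of the progression produce balanced digits, whatever was chosen before.
The progression has only $O(\log s)$ members, and we try them all.
A change of base or a run of Euclid's algorithm on long numbers would be too slow,
so we repeat the whole computation separately in each base.

Several ideas come from earlier work. Letting the set of bases grow very slowly is from~\cite{BHS}.
Levin~\cite{Levin} built absolutely normal numbers by searching finite sets of perturbations for one with small
exponential sums. Fourier estimates for measures defined through continued fractions go back to Kaufman~\cite{Kaufman}.
Vandehey~\cite{Vandehey} made sparse changes to a normal continued fraction with the opposite aim of destroying
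normality to integer bases. The passage from item~2 to item~3 is the simulation of Hopcroft, Paul and Valiant~\cite{HPV}.
\medskip

{\bf Organisation of the paper.}
Section~\ref{sec:tools} describes the fixed part of the continued fraction and gathers the estimates on discrepancy
and exponential sums. Section~\ref{sec:proof} starts with the list of candidates and the main lemma, Lemma~\ref{lemma:main}.
The algorithm, its correctness and its cost follow in that order.

\section{Definitions and lemmas}\label{sec:tools}

{\bf Notation.}
We write $\{y\}$ for the fractional part of $y$, $e(y)$ for $e^{2\pi i y}$, and $\E$ for the average over a finite set.
The logarithm $\log$ is natural, and $\log^* s$ is the number of times one has to apply it to $s$ to get a value at most~$1$.
The length of a block $u$ is $|u|$, and $uv$ is the concatenation of $u$ and $v$.
L\'evy's constant is $L=\pi^2/(12\log 2)$. Notice that $2L/\log 2<3.5$.

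\subsection{Finite continued fractions}

For a block $u=a_1\ldots a_n$ of positive integers let
\[
M(u)=\begin{pmatrix}0&1\\1&a_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&a_n\end{pmatrix}
=\begin{pmatrix}p'(u)&p(u)\\q'(u)&q(u)\end{pmatrix}.
\]
Then $[u]=[a_1,\dotsc,a_n]=p(u)/q(u)$, the largest entry of $M(u)$ is $q(u)$, and $\det M(u)=(-1)^n$.
The following facts are classical.

\begin{Lemma}\label{lemma:cf}
Let $u$ and $v$ be non-empty blocks of positive integers.
\begin{enumerate}
\item $q(u)q(v)\leq q(uv)\leq 2q(u)q(v)$.
\item If the expansion of $x$ begins with $u$ then $|x-[u]|\leq q(u)^{-2}$.
\item If $|u|$ is odd, there is $\beta\in[0,2]$ such that for every positive integer $A$,
\[
[uAv]=[u]-\frac{1}{q(u)^2(A+\beta)}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Item~1 follows from $q(uv)=q'(u)p(v)+q(u)q(v)$. For real $\xi\geq1$, dropping the argument~$u$,
\[
[a_1,\dotsc,a_n,\xi]=\frac{p\xi+p'}{q\xi+q'}=\frac pq+\frac{(-1)^n}{q^2(\xi+q'/q)}.
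\]
This gives item~2. Taking $\xi=A+[v]$ gives item~3 with $\beta=[v]+q'/q$.
\end{proof}

\subsection{A family of continued fraction normal numbers}\label{sec:frame}

Concatenate the continued fractions, each with last digit at least $2$, of
$\frac12,\frac13,\frac23,\frac14,\frac24,\frac34,\frac15,\ldots$
Adler, Keane and Smorodinsky~\cite{AKS} proved that the resulting sequence $2,3,1,2,4,2,1,3,\ldots$ is the expansion of a
continued fraction normal number. Let $w_s$ be the block of its first $s$ digits. It can be computed in time polynomial in~$s$.

\begin{Lemma}\label{lemma:levy}
As $s\to\infty$, $\log q(w_s)=(L+o(1))s$.
\end{Lemma}

\begin{proof}
Consider the fewer than $m^2$ fractions of the list with denominator at most $m$, and let $w$ be the block they produce.
The logarithms of their reduced denominators add up to
\[
W_m=\sum_{d=2}^m\floor{m/d}\varphi(d)\log d,
\]
where $\varphi$ is Euler's function, and $W_m/m^2\to\infty$.
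By Lemma~\ref{lemma:cf}, $\log q(w)=W_m+O(m^2)$.
By a theorem of Heilbronn~\cite{Heilbronn}, the continued fractions of the reduced fractions in $(0,1)$ with denominator $d$
have mean length $(1+o(1))(\log d)/L$ as $d\to\infty$. Hence $|w|=(1+o(1))W_m/L$.
This proves the claim for the lengths $s=|w|$. It extends to all $s$ because $q(w_s)$ increases with $s$ and
$W_{m+1}-W_m\leq m\log(m+1)=o(W_m)$.
\end{proof}

Let $v_s$ be the block of the first $2^s-1$ digits of the periodic sequence $w_sw_sw_s\ldots$
Given positive integers $A_1,A_2,\ldots$, let $u_1$ consist of the single digit $2$ and let
\begin{equation}\label{eq:u}
u_{s+1}=u_sA_sv_s .
\end{equation}
Thus $|u_s|=2^s-1$, and $A_s$ is placed at position $2^s$.

\begin{Lemma}\label{lemma:frame}
Suppose $\log A_s=o(2^s)$, and let $x=[a_1,a_2,\ldots]$ be the number whose expansion begins with every $u_s$.
Then $x$ is continued fraction normal and $\log q(a_1\ldots a_n)=(L+o(1))n$.
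\end{Lemma}

\begin{proof}
Let $2^s\leq n<2^{s+1}$. Following the definition, cut $a_1\ldots a_n$ into pieces: the first digit,
the digits $A_1,\dotsc,A_s$ and, for each $r\leq s$, some complete copies of $w_r$ and at most one incomplete copy.
Call a piece principal if it is a complete copy of some $w_r$ with $r>s/2$.
There are at most $2n/s$ principal pieces, and the other pieces have total length $O(2^{s/2}+s^2)$.
So there are $o(n)$ pieces, and the principal ones cover $n-o(n)$ positions.

A fixed block $c$ occurs $(\mu(I_c)+o(1))r$ times in $w_r$, uniformly for $r>s/2$, and only $o(n)$ of its occurrences in
$a_1\ldots a_n$ are not contained in a principal piece. Hence $c$ has limiting frequency $\mu(I_c)$.

By Lemma~\ref{lemma:cf}, $\log q(a_1\ldots a_n)$ differs by $o(n)$ from the sum of $\log q$ over the pieces.
By Lemma~\ref{lemma:levy} and the hypothesis on $A_s$, the principal pieces contribute $(L+o(1))n$
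and the others contribute $o(n)$.
\end{proof}

\subsection{Discrepancy in an integer base}

We number positions from $0$, so the base-$b$ digit of a real $y$ at position $j$ is $\floor{b\{b^jy\}}$.
For a finite interval $I$ of non-negative integers and a positive integer $T$, put
\[
\Delta_b(y,I)=\max_{0\leq \gamma<b}\Big|\#\{j\in I:\floor{b\{b^jy\}}=\gamma\}-\frac{\#I}{b}\Big|,
\qquad
D_{b,T}(y)=\frac{\Delta_b(y,[0,T))}{T}.
\]
Thus $D_{b,T}(b^jy)$ is the discrepancy of the $T$ digits of $y$ that start at position $j$.

\begin{Lemma}\label{lemma:slide}
$\Delta_b(y,I)\leq T+\sum_{j\in I}D_{b,T}(b^jy)$.
\end{Lemma}

\begin{proof}
Fix a digit. Let $\chi(j)$ be $1-1/b$ if it occurs in $y$ at position $j$, and $-1/b$ otherwise.
Translating $I$ by $i$ changes $\sum_{j\in I}\chi(j)$ by at most $i$. So this sum is within $T$ of
$\sum_{j\in I}\frac1T\sum_{i=0}^{T-1}\chi(j+i)$, whose term of index $j$ has absolute value at most $D_{b,T}(b^jy)$.
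\end{proof}

\begin{Lemma}\label{lemma:ET}
Let $(y_\alpha)$ be a finite family of reals and let $H\geq 4b^T$ be an integer.
If $|\E_\alpha\, e(hy_\alpha)|\leq H^{-2}$ for $h=1,\dotsc,H$, then $\E_\alpha\, D_{b,T}(y_\alpha)\leq 2/\sqrt T$.
\end{Lemma}

\begin{proof}
By the Erd\H os--Tur\'an inequality~\cite[Chapter~1, Corollary~1.1]{Montgomery}, the proportion of the $\{y_\alpha\}$
that lie in a subinterval of $[0,1)$ differs from its length by at most
\[
\frac1{H+1}+3\sum_{h=1}^H\frac{|\E_\alpha\, e(hy_\alpha)|}{h}\leq\frac4H\leq b^{-T}.
\]
So each interval $[ib^{-T},(i+1)b^{-T})$ receives a proportion at most $2b^{-T}$.
Since $D_{b,T}$ is constant on these intervals, $\E_\alpha\, D_{b,T}(y_\alpha)\leq2\int_0^1D_{b,T}$.
Under Lebesgue measure the frequency of each of the $b$ digits in the first $T$ positions has mean $1/b$ and
variance at most $1/(bT)$. Hence $\int_0^1D_{b,T}^2\leq1/T$, and so $\int_0^1D_{b,T}\leq1/\sqrt T$.
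\end{proof}

\subsection{Differences and exponential sums}

Let $X$ be a finite set and let $F$ be a real function on $X^d$. For $\alpha^0,\alpha^1\in X^d$ the mixed difference of $F$ is
\[
\partial F(\alpha^0,\alpha^1)=\sum_{\omega\in\{0,1\}^d}(-1)^{d-\omega_1-\cdots-\omega_d}\,
F(\alpha_1^{\omega_1},\dotsc,\alpha_d^{\omega_d}).
\]
We use Weyl differencing in the following well-known form, which appears in~\cite{BNS}.

\begin{Lemma}\label{lemma:box}
$\big|\E_\alpha\, e(F(\alpha))\big|^{2^d}\leq\E_{\alpha^0,\alpha^1}\,e\big(\partial F(\alpha^0,\alpha^1)\big)$,
and the right side is real.
\end{Lemma}

\begin{proof}
For $d=1$ there is equality. For $d>1$ the Cauchy--Schwarz inequality gives
\[
\big|\E_\alpha\, e(F(\alpha))\big|^2\leq
\E_{i,i'\in X}\Big|\E_{\alpha\in X^{d-1}}\,e\big(F(\alpha,i')-F(\alpha,i)\big)\Big|.
\]
Raise both sides to the power $2^{d-1}$, move the power inside the outer average by convexity, and apply the case $d-1$.
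\end{proof}

\section{Proof of Theorems~\ref{thm} and~\ref{thm:field}}\label{sec:proof}

An integer $t\geq2$ will bound the bases under consideration. It determines the parameters
\[
\Lambda=t(2t+1)^{2t+2},\qquad T=(t\Lambda)^2,\qquad H=4t^T,\qquad R=4t,\qquad K=R(\Lambda+1),
\]
the least prime $P$ with $P\geq R\,(2H^2)^{2^R}$, and the threshold
\[
Z_0=7HP^{R+1}(RK+R!\,t).
\]

\begin{Definition}\label{def:cand}
Let $Z\geq2$ be an integer, and let $\mathcal L$ be a list of at most $\Lambda$ pairs $(c,b)$,
where $c$ is a non-zero rational and $b\in\{2,\dotsc,t\}$.
For each $(c,b)$ in $\mathcal L$ and each $r=7,\dotsc,R$, let $d=\floor{(r-5)/2}$,
let $m$ be the least integer with $|c|b^m\geq Z^r$, and put
\[
g^*(c,b,r)=\frac{Z^{2d+8}}{d!\,P\,|c|\,b^m}.
\]
The \emph{increments} $g_1,\dotsc,g_k$ are $R$ copies of $Z^3$ followed by all the integers $\floor{g^*(c,b,r)}$.
The \emph{candidates} for $(t,Z,\mathcal L)$ are the integers
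\[
A(\alpha)=Z^5+\alpha_1g_1+\cdots+\alpha_kg_k,\qquad \alpha\in\{0,\dotsc,P-1\}^k .
\]
\end{Definition}

We have $k\leq K$, so there are at most $P^K$ candidates, however large $Z$ is.
Since $2d+8-r$ is $2$ or $3$ and $Z^r\leq|c|b^m<tZ^r$,
\begin{equation}\label{eq:sizes}
\frac{Z^2}{d!\,Pt}\leq g^*(c,b,r)\leq Z^3
\qquad\text{and}\qquad
Z^5\leq A(\alpha)\leq Z^5+K(P-1)Z^3 .
\end{equation}

\begin{Lemma}[main lemma]\label{lemma:main}
Suppose $Z\geq Z_0$. Let $(c,b)$ be in $\mathcal L$, let $\beta\in[0,2]$, and let $h$ and $j$ be integers with
$1\leq h\leq H$ and $Z^7\leq|c|b^j<Z^{R+1}$. Then
\[
\Big|\E_\alpha\; e\Big(\frac{hb^jc}{A(\alpha)+\beta}\Big)\Big|\leq\frac1{2H^2}.
\]
\end{Lemma}

\begin{proof}
{\em Choice of the variables.}
Take $r\in\{7,\dotsc,R\}$ with $Z^r\leq|c|b^j<Z^{r+1}$, and let $d$, $m$ and $g^*=g^*(c,b,r)$ be as in
Definition~\ref{def:cand}. Then
\[
1\leq d<R,\qquad j\geq m,\qquad b^{j-m}<Z .
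\]
Select $d-1$ coordinates of $\alpha$ among the first $R$, which have increment $Z^3$, together with the coordinate
attached to $(c,b,r)$, which has increment $\floor{g^*}$. Fix the other coordinates arbitrarily.
It suffices to prove the bound for the average over the $d$ selected coordinates, which we renumber $1,\dotsc,d$.
Put $G(\xi)=hb^jc/(\xi+\beta)$ and $F(\alpha)=G(A(\alpha))$ for $\alpha\in\{0,\dotsc,P-1\}^d$.
\smallskip

{\em The mixed difference.}
Given $\alpha^0$ and $\alpha^1$, let $\delta_i=\alpha_i^1-\alpha_i^0$. The fundamental theorem of calculus,
applied in each variable, gives
\[
\partial F(\alpha^0,\alpha^1)=\delta_1\cdots\delta_d\;Z^{3(d-1)}\floor{g^*}
\int_{[0,1]^d}G^{(d)}\Big(A(\alpha^0)+\sum_{i=1}^d\tau_i\delta_ig_i\Big)\,{\rm d}\tau ,
\]
where $G^{(d)}(\xi)=(-1)^dd!\,hb^jc\,(\xi+\beta)^{-d-1}$.
Every argument $\xi$ in the integral lies between the least and the greatest candidate.
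So $Z^5\leq\xi+\beta\leq Z^5(1+KPZ^{-2})$ by~\eqref{eq:sizes}, and the integral of $(\xi+\beta)^{-d-1}$ equals
$Z^{-5d-5}(1-\rho_1)$ with
\[
0\leq\rho_1\leq(d+1)KPZ^{-2}.
\]
Also by~\eqref{eq:sizes}, $\floor{g^*}=g^*(1-\rho_2)$ with $0\leq\rho_2\leq d!\,PtZ^{-2}$.
Both $\rho_1$ and $\rho_2$ are at most~$1$. When we substitute the value of $g^*$ the powers of $Z$ cancel, and
\[
\partial F(\alpha^0,\alpha^1)=\pm\frac{hb^{j-m}\,\delta_1\cdots\delta_d}{P}\,(1-\rho_1)(1-\rho_2),
\]
where the sign is that of $(-1)^dc$. As $|\delta_i|<P$ and $Z\geq Z_0$,
\begin{equation}\label{eq:approx}
\Big|\partial F(\alpha^0,\alpha^1)\mp\frac{hb^{j-m}\,\delta_1\cdots\delta_d}{P}\Big|
\leq HZP^{d-1}(\rho_1+\rho_2)\leq\frac{HP^R(RK+R!\,t)}{Z}\leq\frac1{7P}.
\end{equation}

{\em Averaging.}
For uniformly chosen $\alpha^0$ and $\alpha^1$, the residues of $\delta_1,\dotsc,\delta_d$ modulo $P$ are independent and uniform.
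The prime $P$ exceeds $h$ and $b$, so it does not divide the integer $hb^{j-m}$.
Averaging first over $\delta_d$, we find that the mean of $e(\pm hb^{j-m}\delta_1\cdots\delta_d/P)$ is the probability
that $P$ divides $\delta_1\cdots\delta_{d-1}$. This is at most $(d-1)/P$.
By Lemma~\ref{lemma:box} and~\eqref{eq:approx},
\[
\big|\E_\alpha\,e(F(\alpha))\big|^{2^d}\leq\frac{d-1}{P}+\frac{2\pi}{7P}\leq\frac RP\leq(2H^2)^{-2^R}\leq(2H^2)^{-2^d}.
\qedhere
\]
\end{proof}

\subsection{Algorithm}

The algorithm chooses the digits $A_1,A_2,\ldots$ in~\eqref{eq:u}. At step $s$ it uses
\[
t=2+\log^*s,\qquad Z=2^{\lceil 2^s/t\rceil},
\]
and the parameters determined by $t$.

\begin{description}
\item[\textnormal{\em Start.}] Let $u_1$ consist of the digit $2$.

\item[\textnormal{\em Step $s\geq1$.}] Let $p=p(u_s)$ and $q=q(u_s)$.
\begin{enumerate}
\item List the \emph{tests}. These are the pairs $(\phi,b)$ such that $b\in\{2,\dotsc,t\}$ and $\phi=f_1/f_2$,
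where $f_1,f_2$ are polynomials of degree at most $t$ with integer coefficients in $[-t,t]$, and
\[
|f_2(p/q)|\geq1/t,\qquad|\phi'(p/q)|\geq1/t .
\]
There are at most $\Lambda$ tests.

\item Let $\mathcal L$ consist of the pairs $(-\phi'(p/q)/q^2,\,b)$, one for each test.
Form the candidates for $(t,Z,\mathcal L)$.

\item Let $J_{s,b}$ be the interval of integers $j$ with $q^2Z^8\leq b^j<q^4$.
For each candidate $A$ compute its \emph{score}
\[
S(A)=\sum_{\text{tests }(\phi,b)}\ \sum_{j\in J_{s,b}}D_{b,T}\big(b^j\phi([u_sAv_s])\big).
\]
A test with $f_2([u_sAv_s])=0$ contributes $0$. We shall see that this does not happen for large $s$.

\item Let $A_s$ be the least candidate of minimum score, and let $u_{s+1}=u_sA_sv_s$.
\end{enumerate}
\end{description}

We define $x$ as the number whose expansion begins with every $u_s$.

We write $O_*(Y)$ for a quantity bounded in absolute value by $Y$ times a tower of exponentials of fixed height
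evaluated at $t=2+\log^*s$. All the parameters determined by $t$ are $O_*(1)$ (for $P$, by Bertrand's postulate),
and so is the number of candidates. Since $\log^*s$ grows more slowly than each fixed iterate of the logarithm,
\begin{equation}\label{eq:small}
\text{every quantity that is $O_*(1)$ is $O(\log s)$ as $s\to\infty$.}
\end{equation}

\subsection{Correctness}

By~\eqref{eq:sizes} and~\eqref{eq:small}, $\log A_s=O(2^s/t)=o(2^s)$.
So Lemma~\ref{lemma:frame} shows that $x$ is continued fraction normal and that
\begin{equation}\label{eq:q}
\log q(u_s)=(L+o(1))2^s .
\end{equation}

\begin{Lemma}\label{lemma:score}
For all sufficiently large $s$, $S(A_s)\leq 8\cdot2^s/t$.
\end{Lemma}

\begin{proof}
Throughout the proof $s$ is large, with a threshold that does not depend on the test.
By~\eqref{eq:small} we have $Z\geq Z_0\geq t$.
By~\eqref{eq:q} and $2L/\log2<3.5$ we have $q^2\leq Z^{4t}=Z^R$ and $\#J_{s,b}\leq4\cdot2^s$.

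Fix a test $(\phi,b)$ and let $c=-\phi'(p/q)/q^2$.
On $[0,1]$ the polynomials $f_1,f_2$ and their first two derivatives are $O_*(1)$.
Hence at the points of $[0,1]$ within $q^{-2}$ of $p/q$ we have $|f_2|\geq1/(2t)$, and $\phi'$ and $\phi''$ are $O_*(1)$.
Lemma~\ref{lemma:cf} and Taylor's formula give, for every candidate $A$,
\begin{equation}\label{eq:taylor}
\phi([u_sAv_s])=\phi(p/q)+\frac{c}{A+\beta}+O_*(q^{-4}Z^{-10}),
\end{equation}
where $\beta\in[0,2]$ does not depend on $A$.

Let $j\in J_{s,b}$. Since $1/t\leq|\phi'(p/q)|\leq Z$,
\[
Z^7\leq Z^8/t\leq|c|b^j<Zq^2\leq Z^{R+1}.
\]
So Lemma~\ref{lemma:main} applies. With~\eqref{eq:taylor} and $b^j<q^4$ it yields, for $1\leq h\leq H$,
\[
\Big|\E_\alpha\,e\big(hb^j\phi([u_sA(\alpha)v_s])\big)\Big|\leq\frac1{2H^2}+O_*(Z^{-10})\leq\frac1{H^2}.
\]
By Lemma~\ref{lemma:ET}, each term of the double sum that defines $S(A(\alpha))$ has mean at most $2/\sqrt T=2/(t\Lambda)$.
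There are at most $4\Lambda2^s$ terms, and the minimum score does not exceed the mean score.
\end{proof}

\begin{Lemma}\label{lemma:normal}
Let $\phi=f_1/f_2$ be a quotient of integer polynomials with $f_2(x)\neq0$ and $\phi'(x)\neq0$.
Let $b\geq2$ and $\lambda=2L/\log b$. Then $y=\phi(x)$ is simply normal to base $b$.
Moreover, $y$ and $y_s=\phi([u_{s+1}])$ have the same first $\lambda2^{s+1}-o(2^s)$ digits in base $b$.
\end{Lemma}

\begin{proof}
Since $[u_s]\to x$ and $t\to\infty$, the pair $(\phi,b)$ is a test at every large step $s$.
By Lemmas~\ref{lemma:slide} and~\ref{lemma:score},
\begin{equation}\label{eq:ys}
\Delta_b(y_s,I)\leq T+8\cdot2^s/t=o(2^s)\qquad\text{for every interval }I\subseteq J_{s,b}.
\end{equation}
By~\eqref{eq:q} and $\log Z=o(2^s)$, the endpoints of $J_{s,b}$ are $\lambda2^s+o(2^s)$ and $\lambda2^{s+1}+o(2^s)$.

By Lemma~\ref{lemma:cf}, $|y-y_s|=O(q(u_{s+1})^{-2})$. So there is an integer $\ell\leq\max J_{s,b}$ with
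$\ell=\lambda2^{s+1}+o(2^s)$ and $b^\ell|y-y_s|\leq1$.
The integers $\floor{b^\ell y}$ and $\floor{b^\ell y_s}$ differ by at most $1$, and their residues modulo $b^\ell$
spell the first $\ell$ digits of $y$ and of $y_s$.
Adding or subtracting $1$ alters only a final run of equal digits and the digit before it.
If $I\subseteq J_{s,b}$ is an interval on which the digits of $y_s$ are all equal, then $\Delta_b(y_s,I)\geq\#I/2$,
and so $\#I=o(2^s)$ by~\eqref{eq:ys}.
Therefore the run of $y_s$ that ends at position $\ell-1$ does not reach the left endpoint of $J_{s,b}$, and it has length $o(2^s)$.
This proves the second assertion.

It follows that an interval $I\subseteq[\lambda2^s,\lambda2^{s+1})$, once $o(2^s)$ positions are removed from its ends,
lies in $J_{s,b}$ and carries the same digits in $y$ as in $y_s$.
By~\eqref{eq:ys} there are $\varepsilon_s\to0$ such that $\Delta_b(y,I)\leq\varepsilon_s2^s$ for all such $I$.
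Cutting $[0,n)$ at the points $\lambda2^s$ we get
\[
\Delta_b(y,[0,n))\leq O(1)+\sum_{s:\ \lambda2^s\leq n}\varepsilon_s2^s=o(n).\qedhere
\]
\end{proof}

Taking the identity for $\phi$ shows that $x$ is absolutely normal.
If $x$ were algebraic, its minimal polynomial $f$ over the integers would satisfy $f'(x)\neq0$,
and Lemma~\ref{lemma:normal} would say that $f(x)=0$ is simply normal. So $x$ is transcendental.
Consequently the lemma applies to every non-constant rational function with rational coefficients,
and every irrational number in $\Q(x)$ is absolutely normal.

\subsection{Computational complexity}

We estimate the cost of step $s$ on a multitape Turing machine, for a fixed admissible $\theta$,
and on a register machine that performs mathematical operations on integers of $O(s^2)$ bits.
Long integers are written in a base $B\leq t$ and are never converted to another base.
The Turing machine stores them digit by digit. The register machine stores $\lceil s^2/t\rceil$ digits in each register.
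Rationals are kept as pairs of integers, not necessarily coprime.
\smallskip

{\em Long operations.}
By a long operation in base $B$ we mean one of the following:
\begin{itemize}
\item[-] an addition, subtraction, comparison, multiplication or division with remainder;
\item[-] the computation of a power of an integer, or of a matrix $M(w_r)$ with $r\leq s$;
\item[-] the computation of the least integer $m$ with $b^m\geq Y$, given a base $b\leq t$ and a rational $Y>0$.
\end{itemize}

\begin{Lemma}\label{lemma:long}
A long operation whose operands and result have at most $N$ digits, where $N=O_*(2^s)$, takes
$O_*(Ns^\theta+s^{O(1)})$ steps of the Turing machine and $O_*(N/s+s^{O(1)})$ operations of the register machine.
\end{Lemma}

\begin{proof}
Notice that $\log N=O(s)$. Addition, subtraction and comparison need one pass over the operands.

To multiply on the Turing machine, cut both factors into groups of $s$ digits and convert each group to binary.
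Divide and conquer does this in $O_*(s\log^2s)$ steps per group, in either direction~\cite[Section~1.7]{BZ}.
We need the convolution of the two sequences of groups, whose terms are less than $NB^{2s}$ and so have $O_*(s)$ bits.
Pad each group to that many bits and concatenate the groups of each factor.
The convolution can be read from the product of the two resulting binary integers, which have $O_*(N+s)$ bits.
Convert its terms to base $B$ and propagate the carries. As $\log^2s=O(s^\theta)$, the total is $O_*((N+s)s^\theta)$ steps.

On the register machine each factor fills $\nu=O_*(N/s^2+1)$ registers.
The fast Fourier transform in fixed point arithmetic with $O(s^2)$ bits, followed by rounding, gives their exact convolution
in $O(\nu\log\nu)+s^{O(1)}$ operations~\cite[Section~4.3.3]{Knuth}. The carries take $O(\nu)$ more.

Division by Newton's iteration~\cite[Section~3.4]{BZ} and powering by repeated squaring reduce, in any base,
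to $O(s)$ multiplications, additions and shifts whose lengths add up to $O_*(N+s)$.
For the last operation, the lengths of the numerator and denominator of $Y$, together with $O(s)$ bits of $\log B/\log b$,
determine $m$ up to an error $O_*(1)$. We try each remaining value by computing a power of $b$ and comparing.
\end{proof}

{\em The arithmetic of step $s$.}
From each earlier step $r$ we keep only an index vector $\alpha$ of the chosen candidate $A_r$.
For each base $B=2,\dotsc,t$ we do the following, entirely in base $B$.

Suppose first that $M(u_s)$ is available. The matrices of $w_s$ and of its prefixes take $s^{O(1)}$ steps,
and $M(v_s)$ is a power of $M(w_s)$ times one of them.
Then $O_*(1)$ long operations produce the tests, the increments, the candidates $A$,
the matrices $M(u_s)M(A)M(v_s)$, the interval $J_{s,B}$, and the integers
\begin{equation}\label{eq:digits}
\big\lfloor B^\ell\phi([u_sAv_s])\big\rfloor\bmod B^\ell,\qquad \ell=\lceil\log_Bq^4\rceil+T,
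\end{equation}
for all candidates $A$ and all tests of the form $(\phi,B)$. By~\eqref{eq:q} all the numbers involved have $O_*(2^s)$ digits.
Since the integers~\eqref{eq:digits} are written in base $B$, they display all the digits on which these tests depend.

To obtain $M(u_s)$ in base $B$ we repeat in that base the arithmetic of the steps $r=1,\dotsc,s-1$,
using the stored vectors in place of the scores. Step $r$ consists of $O_*(1)$ long operations on numbers of $O_*(2^r)$ digits.
It handles only $O_*(1)$ such numbers, so moving them between tapes costs $O_*(2^r)$.
Summing over $r\leq s$ and over $B$, Lemma~\ref{lemma:long} bounds the arithmetic of step $s$ by
$O_*(2^ss^\theta)$ Turing machine steps and by $O_*(2^s/s)$ register operations.
\smallskip

{\em The scores.}
There are $O_*(1)$ strings~\eqref{eq:digits}, each of length $O(2^s)$.
Each term of a score depends on $T$ consecutive digits of one string, and multiplied by $t!\,T$ it is an integer of size $O_*(1)$.
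The Turing machine scans each string and adds these integers to a binary counter by unit increments,
each of constant amortised cost. This takes $O_*(2^s)$ steps.

The register machine treats $\sigma=\floor{\sqrt s}$ positions at a time.
For every block of $\sigma+T$ digits in base $B$ it tabulates the contribution of the first $\sigma$ positions.
The table has $B^{\sigma+T}=2^{o(s)}$ entries and is built with $2^{o(s)}$ operations.
For large $s$ each such block of a string lies in at most two registers, and it is extracted with $O(1)$ operations using stored powers of $B$.
The fewer than $\sigma$ positions left over are treated directly. So the scores take $O_*(2^s/\sqrt s)$ operations.

By~\eqref{eq:small}, the whole of step $s$ takes $O(2^ss^\theta\log s)$ Turing machine steps and $O(2^s)$ register operations.
\smallskip

{\em The first $n$ digits.}
The first $n$ continued fraction digits of $x$ are determined by the steps $s\leq\log_2n$.
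Each $A_s$ is obtained in binary in the run with $B=2$, and the blocks $v_s$ are printed by copying $w_s$.
Since $a_1\cdots a_n\leq q(a_1\ldots a_n)$, Lemma~\ref{lemma:frame} shows that the output has $O(n)$ bits.
Adding the costs of the steps proves items~1 and~2 of Theorem~\ref{thm}.

Now fix an irrational $y=\phi(x)$ in $\Q(x)$ and a base $b$.
By Lemma~\ref{lemma:normal} there is a constant $s_0$ such that, for every $n$ and for $s=\lceil\log_2n\rceil+s_0$,
the pair $(\phi,b)$ is a test at step $s$ and the first $n$ digits of $y$ are the first $n$ digits of the
string~\eqref{eq:digits} with $B=b$ and $A=A_s$. So these digits are obtained within the same two bounds.
\smallskip

{\em Integers of $O(\log n)$ bits.}
Take an admissible $\theta<1$, as provided by~\cite{OpenAI}, and consider either of the Turing machines just described,
with $n$ given in binary. Following~\cite{HPV}, divide each tape into segments of $\ell=\lceil\varepsilon\log n\rceil$ cells
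and store each segment in one register. During $\ell$ steps a head stays within its current segment and the two adjacent ones.
So the effect of $\ell$ steps is determined by the state, the positions of the heads in their segments, and three segments per tape.
If the constant $\varepsilon>0$ is small enough, a table of all these effects can be built with $O(\sqrt n)$ operations.
After that, $\ell$ steps are simulated with $O(1)$ operations on integers of $O(\log n)$ bits. The whole run takes
\[
O\big(\sqrt n+n(\log n)^{\theta-1}\log\log n\big)=O(n)
\]
operations, and unpacking the output takes $O(n)$ more.
This proves item~3 of Theorem~\ref{thm} and the remaining bound of Theorem~\ref{thm:field}.\qed

\begin{thebibliography}{99}

\bibitem{AKS}
R.~Adler, M.~Keane, and M.~Smorodinsky.
A construction of a normal number for the continued fraction transformation.
{\em Journal of Number Theory}, 13(1):95--105, 1981.

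\bibitem{BNS}
L.~Babai, N.~Nisan, and M.~Szegedy.
Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs.
{\em Journal of Computer and System Sciences}, 45(2):204--232, 1992.

\bibitem{BHS}
V.~Becher, P.A.~Heiber, and T.~Slaman.
A polynomial-time algorithm for computing absolutely normal numbers.
{\em Information and Computation}, 232:1--9, 2013.

\bibitem{BM}
V.~Becher and M.G.~Madritsch.
On a question of Mend\`es France on normal numbers.
arXiv:2108.06804, 2021.

\bibitem{BY}
V.~Becher and S.A.~Yuhjtman.
On absolutely normal and continued fraction normal numbers.
arXiv:1704.03622, 2017.

\bibitem{BZ}
R.P.~Brent and P.~Zimmermann.
{\em Modern Computer Arithmetic}.
Cambridge University Press, 2010.

\bibitem{Bugeaud}
Y.~Bugeaud.
{\em Distribution Modulo One and Diophantine Approximation}.
Cambridge Tracts in Mathematics 193. Cambridge University Press, 2012.

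\bibitem{HH}
D.~Harvey and J.~van der Hoeven.
Integer multiplication in time $O(n\log n)$.
{\em Annals of Mathematics}, 193(2):563--617, 2021.

\bibitem{Heilbronn}
H.~Heilbronn.
On the average length of a class of finite continued fractions.
In {\em Number Theory and Analysis (Papers in Honor of Edmund Landau)}, pages 87--96. Plenum, 1969.

\bibitem{HPV}
J.~Hopcroft, W.~Paul, and L.~Valiant.
On time versus space and related problems.
In {\em 16th Annual Symposium on Foundations of Computer Science}, pages 57--64, 1975.

\bibitem{Kaufman}
R.~Kaufman.
Continued fractions and Fourier transforms.
{\em Mathematika}, 27(2):262--267, 1980.

\bibitem{Knuth}
D.E.~Knuth.
{\em The Art of Computer Programming, Volume 2: Seminumerical Algorithms}.
Addison-Wesley, third edition, 1997.

\bibitem{Levin}
M.B.~Levin.
On absolutely normal numbers.
{\em Moscow University Mathematics Bulletin}, 34(1):32--39, 1979.

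\bibitem{LM}
J.H.~Lutz and E.~Mayordomo.
Computing absolutely normal numbers in nearly linear time.
{\em Information and Computation}, 281:104746, 2021. arXiv:1611.05911.

\bibitem{Manai}
C.~Manai.
Transcendence meets normality: construction of transcendentally normal numbers.
arXiv:2508.09319, 2025.

\bibitem{Montgomery}
H.L.~Montgomery.
{\em Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}.
CBMS Regional Conference Series in Mathematics 84. American Mathematical Society, 1994.

\bibitem{OpenAI}
OpenAI.
Integer multiplication below $n\log n$.
Preprint, 23 September 2026. Result 109 at {\tt github.com/openai/math}.

\bibitem{Queffelec}
M.~Queff\'elec.
Old and new results on normality.
In {\em Dynamics and Stochastics}, IMS Lecture Notes Monograph Series 48, pages 225--236, 2006.

\bibitem{Scheerer}
A.-M.~Scheerer.
On the continued fraction expansion of absolutely normal numbers.
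arXiv:1701.07979, 2017.

\bibitem{Vandehey}
J.~Vandehey.
Absolutely abnormal, continued fraction normal numbers.
arXiv:1512.00337, 2015.

\end{thebibliography}

\end{document}
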